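\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ques}[thm]{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\F}{\mathtt{F}}
\newcommand{\aq}{/\!\!/}
\newcommand{\hm}{\mathrm{Hom}}
\newcommand{\XC}[1]{\mathfrak{X}_{#1}}
\newcommand{\SLm}[1]{\mathsf{SL}_{#1}}
\newcommand{\GLm}[1]{\mathsf{GL}_{#1}}
\newcommand{\Spin}{\mathsf{Spin}_8}
\newcommand{\p}{\mathsf{P}}
\newcommand{\km}{\mathrm{k}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\dlog}{dlog}
\DeclareMathOperator{\red}{red}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title[Irrationality of Character Varieties]{Irrationality of free group character varieties}
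\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The character variety $\XC{r}(G)=G^r\aq G$ of a free group is unirational for every connected reductive complex group $G$. We show that it need not be rational. We construct connected semisimple groups $G$ for which $\XC{r}(G)$ is not retract rational, and hence not stably rational, for any $r\geq 3$. Given $n$, the group can be chosen so that $\XC{r}(G)$ is not stably birational to any variety of dimension less than $n$. The proof reduces the characteristic classes of a family of representations modulo $2$ and recovers an elliptic curve from the resulting differential forms.
\end{abstract}

\maketitle

\section{Introduction}

Every character variety of a finitely generated group embeds in one of a free group, and the local structure of the latter is by now well understood. Florentino and Lawton \cite{FL} found their singular loci for $\SLm{n}$ and $\GLm{n}$, and decided which of them are manifolds. General reductive groups were treated in \cite{FLR,GLR}. Much less is known about the smooth locus as an algebraic variety. The first question is whether it has coordinates at all: are there algebraically independent rational invariants that determine a general representation up to conjugacy? We show that the answer can be no.

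Let $G$ be a connected reductive complex group, let $\F_r$ be the free group on $r$ generators, and put $\XC{r}(G)=\hm(\F_r,G)\aq G=G^r\aq G$. Since $G$ is a rational variety, $\XC{r}(G)$ is unirational.

Two irreducible varieties are \emph{stably birational} if they become birational after multiplication by affine spaces. A variety is \emph{stably rational} if it is stably birational to a point. It is \emph{retract rational} if the identity map of some dense open subset factors through an open subset of an affine space. Thus
$$\text{rational}\Rightarrow\text{stably rational}\Rightarrow\text{retract rational}\Rightarrow\text{unirational}.$$

The known results on the rationality of $\XC{r}(G)$ are positive. They begin with the isomorphism $\XC{2}(\SLm{2})\cong\C^3$ of Vogt and Fricke. For $G=\GLm{n}$ the question is the rationality problem for matrix invariants. The variety $\XC{r}(\GLm{n})$ is rational for $n\leq 4$ by Procesi and Formanek \cite{Pr,Fo3,Fo4} and for $n=5$ by Belmans \cite{Be}. It is stably rational for $n=7$ by Bessenrodt and Le~Bruyn \cite{BL}, and retract rational for prime $n$ by Saltman \cite{Sa1}. Quotients of $G^r$ by a \emph{finite} group of conjugations can be irrational \cite{Po}, as can linear quotients by finite groups \cite{Sa2}. To our knowledge, the following theorem gives the first irrational $\XC{r}(G)$ with $G$ connected.

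\begin{thm}\label{theorem1}
There is a connected semisimple complex group $G$, the quotient of a power of $\Spin$ by a central subgroup, such that $\XC{r}(G)$ is not retract rational for any $r\geq 3$. In particular, $\XC{r}(G)$ is neither rational nor stably rational.
\end{thm}

So no non-empty Zariski open subset of $\XC{r}(G)$ is isomorphic to an open subset of an affine space. In particular there is no open torus, and hence no cluster atlas. The failure is not detected by the unramified Brauer group, which vanishes for all semisimple $G$ (Proposition \ref{brauer}). Theorem \ref{theorem1} is proved in Section \ref{irrational}.

Our second theorem says that character varieties can be arbitrarily far from rational. It also applies to the closed orientable surface $\Sigma_g$ of genus $g$. Write $\XC{\Sigma_g}^0(G)$ for the irreducible component of its $G$-character variety which contains the representations that extend over a fixed handlebody.

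\begin{thm}\label{theorem2}
For every $n$ there is a connected semisimple complex group $G$ such that none of the varieties $\XC{r}(G)$ with $r\geq 3$, and none of the varieties $\XC{\Sigma_g}^0(G)$ with $g\geq 3$, is retract rational or is stably birational to a variety of dimension less than $n$.
\end{thm}

In particular, the character varieties of $\F_3$ have infinitely many stable birational types. This is proved in Section \ref{types}. Our groups are explicit but have many simple factors. We do not settle the problem for $\GLm{n}$, for simple groups, or for $r=2$ (see Section \ref{remarks}).

Here is the idea of the proofs. A point of $\XC{r}(G)$ over a field $L\supset\C$ carries Galois cohomology classes. Those of degree two obstruct its coming from a representation into $G(L)$, and those of degree one obstruct lifting the generators to the universal cover of $G$. Each factor $\Spin$ gives a relation $x^+\gamma^-=x^-\gamma^+$ between them. We reduce modulo $2$, so that the classes become differential forms and the relations become linear algebra over a field. The group $\pi_1(G)$ is chosen so that certain ratios of these forms are coordinates on an elliptic curve. They are then constant along rational curves, as long as certain classes of degree four are non-zero. The relations force those classes to be constant as well.

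Several ideas here have earlier sources. Obstructing rationality with differential forms in positive characteristic is due to Koll\'ar \cite{Ko1}; see also \cite{To} and, recently, \cite{EV,FiL}. Bloch and Esnault \cite{BE} detect mod $p$ classes by reducing them to logarithmic forms. Lemma \ref{chain} is a version for symbols of the specialization of $R$-equivalence \cite{Ko2}. Lemma \ref{ratio} is in the spirit of the reconstruction of fields from Milnor $K$-theory \cite{BT}, which is carried out modulo the characteristic in \cite{OA}. Merkurjev \cite{Me} used the interplay between multipliers and Clifford algebras to find irrational adjoint groups over non-closed fields.

\section{Character Varieties}\label{charvar}

Let $G$ be connected and semisimple, with universal cover $\widetilde G$ and adjoint group $\p G$, and let $r\geq 2$. A representation is \emph{good} if its image lies in no proper parabolic subgroup and its stabilizer is the center of $G$. The good representations form a non-empty open subset of $G^r$. It is a principal $\p G$-bundle, in the \'etale topology, over a smooth open subset $\XC{r}(G)^{good}\subset\XC{r}(G)$; see \cite{Lu,Ri,Si}.

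Let $L\supset\C$ be a field and $T$ a $\p G$-torsor over $L$. Twisting by conjugation gives $L$-groups ${}_TG$ and ${}_T\widetilde G$, and a surjective morphism $({}_TG)^r\to\XC{r}(G)_L$. An $L$-point of $\XC{r}(G)^{good}$ is the same as an isomorphism class of pairs consisting of a torsor $T$ and a good tuple $(g_1,\dots,g_r)\in{}_TG(L)^r$. We will use that the $L$-points of a connected reductive $L$-group are Zariski dense \cite[18.3]{Bo}.

\subsection{Symbols}\label{symbols}
In every field below, $-1$ is a square. Let $\km_*(L)$ be the Milnor $K$-theory of $L$ modulo $2$. It is generated by the classes $\{f\}\in\km_1(L)=L^*/L^{*2}$, subject to $\{fg\}=\{f\}+\{g\}$ and $\{f\}\{1-f\}=0$. It is commutative, and $\{f\}^2=\{f\}\{-f\}=0$. We use three standard results.

\begin{enumerate}
\item[(K1)] If $L\supset\C$, then $\km_i(L)\cong H^i(L,\mu_2)$ \cite{Vo}. We need only $i\leq 3$. Also, $H^3(L,\mu_2)\to H^3(L,\mathbb{Q}/\mathbb{Z}(2))$ is injective, by the Merkurjev--Suslin theorem.
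\item[(K2)] There is an exact sequence
$$0\to\km_i(L)\to\km_i(L(s))\xrightarrow{(\partial_\pi)}\bigoplus_\pi\km_{i-1}(L[s]/\pi)\to 0,$$
where $\pi$ runs over the monic irreducible polynomials. The residue maps $\partial_\pi$ are $\km_*(L)$-linear \cite{Mi}.
\item[(K3)] Let $L$ have characteristic $2$, and let $\Omega_L$ be its space of absolute K\"ahler differentials. The ring homomorphism $\dlog:\km_*(L)\to\bigwedge^*\Omega_L$ given by $\{f\}\mapsto df/f$ is injective \cite{Ka}.
\end{enumerate}

\begin{lem}\label{special}
Let $L$ be a non-Archimedean valued field with residue field $\kappa$. A homomorphism $\km_1(L)\to\km_1(\kappa)$ which agrees with reduction on units extends to a ring homomorphism $\km_*(L)\to\km_*(\kappa)$.
\end{lem}

\begin{proof}
We check that the images of $\{f\}$ and $\{1-f\}$ have product zero. If $|f|<1$ or $|1-f|<1$, one of the images is zero. If $|f|>1$, the images are equal. Otherwise both elements are units, and we use the same relation in $\kappa$.
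\end{proof}

In particular there are ring homomorphisms
$$\sigma_0,\sigma_\infty:\km_*(L(s))\to\km_*(L)$$
which send the class of a polynomial to the class of its lowest, respectively highest, non-zero coefficient. Both are the identity on $\km_*(L)$.

\subsection{Characteristic Classes in Type $D_4$}\label{classes}
Let $Z$ be the center of $\Spin$. The orthogonal roots $e_1-e_2$, $e_1+e_2$, $e_3-e_4$, $e_3+e_4$ define a homomorphism $\psi:\SLm{2}^4\to\Spin$. Half the sum of a subset of the corresponding coroots is a coweight exactly when the subset has even size. It lies in the coroot lattice exactly when the size is $0$ or $4$. So $\psi$ maps
$$\Delta=\{\epsilon\in\mu_2^4\ |\ \epsilon_1\epsilon_2\epsilon_3\epsilon_4=1\}$$
onto $Z$, with kernel the diagonal. We identify $Z$ with $\mu_2^2$ by the characters
\begin{equation}\label{coords}
z^+=\epsilon_1\epsilon_3,\qquad z^-=\epsilon_1\epsilon_2 .
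\end{equation}
By (K1), a class $x\in H^i(L,Z)$ is then a pair $(x^+,x^-)\in\km_i(L)^2$.

\begin{lem}\label{rost}
Let $T$ be a $\Spin/Z$-torsor over $L\supset\C$, with coboundary $\gamma\in H^2(L,Z)$. If $x\in H^1(L,Z)$ has trivial image in $H^1(L,{}_T\Spin)$, then $x^+\gamma^-=x^-\gamma^+$ in $\km_3(L)$.
\end{lem}

\begin{proof}
We use the formula for the Rost invariant on the center, due for classical groups to Merkurjev, Parimala and Tignol \cite{MPT}; see \cite[Theorem 1.2]{GM}. It says that the Rost invariant of the torsor induced by $x$ is, up to sign, the cup product of $x$ with the Tits class, which here is $\gamma$. The product lies in $H^3(L,\mathbb{Q}/\mathbb{Z}(2))$. In the simply laced case it is taken with respect to the $\mathbb{Q}/\mathbb{Z}$-valued pairing on coweights modulo coroots given by the inner product in which coroots have square length $2$.

In type $D_4$ the three non-zero classes have representatives of square length $1$, with mutual products $\pm\frac12$. So the pairing is the non-degenerate alternating form on $\FF_2^2$, and the Rost invariant is $x^+\gamma^-+x^-\gamma^+$. It vanishes because the induced torsor is trivial. Now apply (K1).
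\end{proof}

Let $I$ be a finite set, and let $N$ be an $\FF_2$-vector space spanned by vectors $\ell_\iota^+,\ell_\iota^-$ with $\iota\in I$. Embed $C=\hm(N,\mu_2)$ in $Z^I$ by $c\mapsto(c(\ell_\iota^+),c(\ell_\iota^-))_{\iota\in I}$, and put
\begin{equation}\label{group}
G=\Spin^I/C .
\end{equation}
Note that $H^1(L,C)=\hm(N,\km_1(L))$.

\begin{defn}
A \emph{system} over a field $L$ consists of linear maps $x_1,x_2,x_3:N\to\km_1(L)$ and elements $\gamma_\iota^+,\gamma_\iota^-\in\km_2(L)$, for $\iota\in I$, such that
\begin{equation}\label{relation}
x_h(\ell_\iota^+)\,\gamma_\iota^-=x_h(\ell_\iota^-)\,\gamma_\iota^+\qquad(h=1,2,3,\ \iota\in I).
\end{equation}
\end{defn}

This makes sense in characteristic $2$ as well. Any homomorphism of graded rings $\km_*(L)\to\km_*(L')$ carries systems to systems.

Let $r\geq 3$. The principal $\p G$-bundle over $\XC{r}(G)^{good}$ has a coboundary $\gamma\in H^2(\XC{r}(G)^{good},Z^I)$ in \'etale cohomology. The pullback of $\widetilde G\to G$ along the $h$-th projection $G^r\to G$ is a $\p G$-equivariant $C$-torsor, so it descends to a class $x_h\in H^1(\XC{r}(G)^{good},C)$.

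At an $L$-point $\xi=(T,g_1,\dots,g_r)$, the value of $\gamma$ is the coboundary of $T$. The value of $x_h$ is the image of $g_h$ in the exact sequence
\begin{equation}\label{exact}
{}_T\widetilde G(L)\to{}_TG(L)\to H^1(L,C)\to H^1(L,{}_T\widetilde G).
\end{equation}
By Lemma \ref{rost}, applied to each factor, the values of $x_1,x_2,x_3$ and $\gamma$ form a system over $L$. We denote it by $D(\xi)$.

\begin{lem}\label{ends}
Let $\varphi$ be a rational map from $\mathbb{P}^1_L$ to $\XC{r}(G)^{good}_L$ which is defined at $0$ and $\infty$, and regard it as an $L(t)$-point. Then $\sigma_0D(\varphi)=D(\varphi(0))$ and $\sigma_\infty D(\varphi)=D(\varphi(\infty))$.
\end{lem}

\begin{proof}
The inclusion $L\subset L[[t]]$ induces an isomorphism on \'etale cohomology, whose inverse is evaluation at $0$. So $D(\varphi)$ and $D(\varphi(0))$ have the same image over $L((t))$. By Lemma \ref{special}, $\sigma_0$ extends to that field, and the first claim follows. The second is the same with $1/t$ in place of $t$.
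\end{proof}

\subsection{Rank One and the Brauer Group}
The two facts in this subsection hold for every connected semisimple $G$. They are not used later.

First, $\XC{1}(G)$ is rational. Indeed, the fundamental characters identify $\XC{1}(\widetilde G)$ with an affine space on which $\pi_1(G)$ acts diagonally, so the quotient $\XC{1}(G)$ is toric. Second, in higher rank the most common obstruction to rationality vanishes.

\begin{prop}\label{brauer}
For $r\geq 2$, a smooth projective model of $\XC{r}(G)$ has trivial Brauer group.
\end{prop}

\begin{proof}
Take a model containing $\XC{r}(G)^{good}$, and a Brauer class $\alpha$ on it. Its pullback to a rational function field over $\C$ is unramified, and hence zero. So $\alpha$ dies in $\C(G^r)$, which is the function field of the generic $\p G$-torsor. This field is purely transcendental over the function field of the associated variety of Borel subgroups. By \cite{MT}, it follows that $\alpha=\chi_*\gamma$, where $\gamma$ is the coboundary of the torsor and $\chi$ is a character of the center of $\widetilde G$.

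Suppose that $\chi(z)\neq 1$ for some central $z$. A Coxeter element $w$ gives an isogeny $b\mapsto w(b)b^{-1}$ of a maximal torus of $\widetilde G$. So $z$ is the commutator of a lift of $w$ and an element of the torus, both of finite order. They define a homomorphism $(\mathbb{Z}/e)^2\to\p G$ for some $e$. By Kummer theory we get a torsor over $\C(u,v)$ for which $\chi_*\gamma$ is the non-zero class of the symbol algebra $(u,v)_{\chi(z)}$. This torsor underlies a $\C(u,v)$-point of $\XC{r}(G)^{good}$, which is a contradiction.
\end{proof}

\section{Irrationality}\label{irrational}

Throughout this section we fix an integer $n\geq 7$.

\subsection{Units on a Power of an Elliptic Curve}
Use a field isomorphism $\C\cong\overline{\mathbb{Q}}_2$ to give $\C$ a non-Archimedean absolute value with residue field $\overline{\FF}_2$. The equation
$$b(1-b)=a^3$$
defines an elliptic curve $E$ over $\C$, and an elliptic curve $\bar E$ over $\overline{\FF}_2$. Let $a_i,b_i$, for $i\in\mathbb{Z}/n$, be the coordinates on $E^n$. Extend the Gauss absolute value of $\C(a_1,\dots,a_n)$ to $\C(E^n)$, and let $K$ be the completion.

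The residue field of $K$ contains $F=\overline{\FF}_2(\bar E^n)$, which accounts for the whole degree $2^n$ of the extension. So the residue field is $F$, and $|K^*|=|\C^*|$. Every element of $K^*$ is thus a unit times a complex number. Since all elements of $\C$ and $\overline{\FF}_2$ are squares, Lemma \ref{special} gives a reduction map
$$\red:\km_*(K)\to\km_*(F),\qquad m\mapsto\bar m .$$
Put $\theta=\dlog\circ\red$. We call elements of $\km_1(K)$ \emph{independent} if their images under $\theta$ are linearly independent over $F$. The forms $\theta\{a_i\}$ are a basis of $\Omega_F$, so any independent family can be enlarged to one of size $n$ by adding some of the $\{a_i\}$.

Let $\mathcal U\subset K$ and $\mathcal P\subset\mathcal U\times\mathcal U$ consist of the following elements and pairs, where $(a,b,c)=(a_i,b_i,a_{i+1})$ and $i$ runs over $\mathbb{Z}/n$:
\begin{align*}
\mathcal U:&\quad a,\ \ b,\ \ 1-b,\ \ ca,\ \ ca^2,\ \ ca^3,\ \ cb;\\
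\mathcal P:&\quad (c,a),\ \ (ca,a),\ \ (ca^2,a),\ \ (c,b),\ \ (cb,1-b).
\end{align*}
For $u\in\mathcal U$, both $u$ and $1-u$ are units, and $d\bar u\neq0$; note that $d\bar b=\bar a^2d\bar a$. For $(u,v)\in\mathcal P$, the classes $\{u\},\{v\}$ are independent and $uv\in\mathcal U$. For such a pair we also consider
\begin{equation}\label{tau}
\tau=\frac{1-u}{1-uv},\qquad 1-\tau=\frac{u(1-v)}{1-uv}.
\end{equation}
These are units, and $d\bar\tau\neq 0$ because its coefficient of $d\bar v$ is non-zero. Let $\mathcal S$ consist of $\mathcal U$ and all the elements $\tau$.

Let $M\subset\km_1(K)$ be the finite subgroup generated by $\{u\}$ and $\{1-u\}$ for $u\in\mathcal U$. For every $u\in\mathcal S$ it contains $\{u\}$ and $\{1-u\}$, and
\begin{equation}\label{slope}
\theta\{1-u\}=\lambda_u\,\theta\{u\}\neq 0,\qquad\text{where }\lambda_u=\frac{\bar u}{1+\bar u}\in F\setminus\FF_2 .
\end{equation}

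\subsection{The Group}\label{thegroup}
Let $N=M^3$, and write its elements as $m=(m_1,m_2,m_3)$. The three positions are read modulo $3$. Let $I$ be the set of all tuples
$$\iota=(j;p_1,p_2,q_1,q_2,y)\in\{1,2,3\}\times M^5$$
such that $p_1,p_2,q_1,q_2$ are independent, $\theta(y)\neq 0$, and $yq_1=0$ in $\km_2(K)$. The last two conditions imply that
\begin{equation}\label{parallel}
\theta(y)\in F^*\theta(q_1).
\end{equation}
They hold when $y=q_1$, and when $(q_1,y)=(\{u\},\{1-u\})$ with $u\in\mathcal S$. Define $\ell_\iota^\pm\in N$ by
$$\begin{array}{c|ccc}
\text{position}& j+1& j+2& j\\ \hline
\ell_\iota^+& p_1& p_2& y\\
\ell_\iota^-& q_1& q_2& 0
\end{array}$$

Every $(m,m')\in M^2$ is a sum of two independent pairs. Indeed, choose $q_1,q_2$ whose images under $\theta$ are independent modulo $\theta(m)$ and $\theta(m')$, and take the pairs $(q_1,q_2)$ and $(m+q_1,m'+q_2)$. Hence the vectors $\ell_\iota^-$ span $N$.

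\begin{defn}
Let $G_n=\Spin^I/C$ be the group \eqref{group} defined by these vectors.
\end{defn}

For the rest of this section $G=G_n$ and $r\geq 3$.

\subsection{A Distinguished Character}
Define a system $D_0$ over $K$ by
$$x_h(m)=m_h,\qquad\gamma_\iota^+=p_1q_2+q_1p_2,\qquad\gamma_\iota^-=q_1q_2 .$$
The relations \eqref{relation} follow from $q_1^2=q_2^2=yq_1=0$.

\begin{prop}\label{point}
Every non-empty Zariski open subset of $\XC{r}(G)^{good}$ has a $K$-point $\xi$ with $D(\xi)=D_0$.
\end{prop}

\begin{proof}
Fix $\iota\in I$. Let $A_1,\dots,A_4$ be the quaternion algebras over $K$ with symbols
$$p_1q_2,\qquad(p_1+q_1)q_2,\qquad q_1p_2,\qquad q_1(p_2+q_2).$$
These sum to zero. So the corresponding $\p\GLm{2}^4$-torsor lifts to an $\SLm{2}^4/\Delta$-torsor. Through $\psi$, this induces a $\Spin/Z$-torsor $T_\iota$. By \eqref{coords}, the coboundary of $T_\iota$ is
$$([A_1]+[A_3],\ [A_1]+[A_2])=(\gamma_\iota^+,\gamma_\iota^-).$$
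Twisting $\psi$ gives a homomorphism $\prod_k\SLm{1}(A_k)\to{}_{T_\iota}\Spin$.

The group $H^1(K,\Delta)$ consists of the quadruples in $\km_1(K)^4$ with sum zero. Table \ref{norms} lists three of them, with their images in $H^1(K,Z)$.

\begin{table}[ht]
\begin{tabular}{cccc|c}
$\nu_1$&$\nu_2$&$\nu_3$&$\nu_4$&$(\nu_1+\nu_3,\ \nu_1+\nu_2)$\\ \hline
$p_1$&$p_1+q_1$&$0$&$q_1$&$(p_1,q_1)$\\
$0$&$q_2$&$p_2$&$p_2+q_2$&$(p_2,q_2)$\\
$0$&$0$&$y$&$y$&$(y,0)$
\end{tabular}
\medskip
\caption{Three classes in $H^1(K,\Delta)$.}\label{norms}
\end{table}

In each row, $\nu_k$ is represented by a reduced norm from $A_k$. In the first two rows it is zero or one of the two factors of the symbol of $A_k$, and $-1$ is a square. In the last row, $yq_1=0$ says that $y$ is a norm from the quadratic extension defined by $q_1$, which is contained in $A_3$ and in $A_4$. Since $H^1(K,\SLm{1}(A_k))=K^*/\mathrm{Nrd}(A_k^*)$, the three classes in the last column become trivial in $H^1(K,{}_{T_\iota}\Spin)$. These classes are the pairs $(x_h(\ell_\iota^+),x_h(\ell_\iota^-))$ of $D_0$, for $h=j+1,j+2,j$.

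Now let $T=(T_\iota)_{\iota\in I}$. We have shown that each $x_h\in H^1(K,C)$ becomes trivial in $H^1(K,{}_T\widetilde G)$. By \eqref{exact} it comes from some $g_h\in{}_TG(K)$. Put $g_h=1$ for $h>3$. Multiplying the $g_h$ by elements of ${}_T\widetilde G(K)$ does not change their classes, and gives a Zariski dense subset of $({}_TG)^r$. One of these tuples maps into the given open set.
\end{proof}

\subsection{Reduction of Rational Curves}
A system over $K(t)$ reduces to a chain of systems over $F(s)$.

\begin{lem}\label{chain}
Let $D$ be a system over $K(t)$. There are systems $D_1,\dots,D_e$ over $F(s)$ such that
$$\red\sigma_0D=\sigma_0D_1,\qquad\sigma_\infty D_k=\sigma_0D_{k+1}\ \ (k<e),\qquad\sigma_\infty D_e=\red\sigma_\infty D .$$
\end{lem}

\begin{proof}
For $c\in\C^*$, give $K(t)$ the absolute value $|\sum f_it^i|=\max|f_ic^i|$. Its value group is $|\C^*|$, and its residue field is $F(s)$, where $s$ is the reduction of $t/c$. As before we get a homomorphism $\red_c:\km_*(K(t))\to\km_*(F(s))$. For a non-zero polynomial $f=\sum f_it^i$, let $i_-(c)$ and $i_+(c)$ be the least and greatest indices at which the maximum is attained. Then
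$$\sigma_0\red_c\{f\}=\red\{f_{i_-(c)}\},\qquad\sigma_\infty\red_c\{f\}=\red\{f_{i_+(c)}\}.$$

Write the entries of $D$ in terms of the classes of finitely many polynomials. There are finitely many radii at which two non-zero terms of one of these polynomials have the same absolute value. They lie in $|\C^*|$, since that group is divisible. Choose $c_1,\dots,c_e\in\C^*$, with $e\geq 1$, so that $|c_1|<\dots<|c_e|$ includes all of these radii. Then, for each of our polynomials, $i_-(c_1)$ is the order of vanishing at $0$, $i_+(c_k)=i_-(c_{k+1})$, and $i_+(c_e)$ is the degree. Take $D_k=\red_{c_k}D$.
\end{proof}

\subsection{Rigidity in Characteristic Two}\label{rigidity}

\begin{defn}
A system over $F$ is \emph{pinned} if
\begin{enumerate}
\item $x_h(m)=\bar m_h$ for all $m\in N$ and $h=1,2,3$, and
\item $\bar p_1\bar p_2\gamma_\iota^-\neq 0$ in $\km_4(F)$ for all $\iota=(j;p_1,p_2,q_1,q_2,y)\in I$.
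\end{enumerate}
\end{defn}

The system $\red D_0$ is pinned, because $p_1,p_2,q_1,q_2$ are independent. The next result is the main step of the paper.

\begin{thm}\label{rigid}
Let $D$ be a system over $F(s)$. If $\sigma_0D$ is pinned, then so is $\sigma_\infty D$.
\end{thm}

We fix such a system $D=(x_h,\gamma_\iota^\pm)$ until the end of the proof. Let $W=\Omega_{F(s)}$, and write $\langle\ \rangle$ for linear span. Put
$$\Phi_h=\dlog\circ\, x_h:N\to W.$$

Let $\OO$ be the local ring of $F[s]$ at $s=0$. Let $W_0\subset W$ be the free $\OO$-module with basis $\theta\{a_1\},\dots,\theta\{a_n\},ds/s$. Setting $s=0$ and $ds/s=0$ defines a ring homomorphism $\ev:\bigwedge^*W_0\to\bigwedge^*\Omega_F$. Writing a rational function as a power of $s$ times a unit of $\OO$, we see that $\dlog$ takes values in $\bigwedge^*W_0$ and that $\ev\circ\dlog=\dlog\circ\,\sigma_0$. In particular,
$$\ev\Phi_h(m)=\theta(m_h).$$

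Elements of $W_0$ whose evaluations are linearly independent form part of an $\OO$-basis, by Nakayama's lemma. So they are linearly independent over $F(s)$, and any element of $W_0$ in their span has coefficients in $\OO$. We use this repeatedly.

\begin{lem}\label{four}
For each $\iota\in I$, the six forms $\Phi_h(\ell_\iota^\pm)$ span a subspace $U_\iota\subset W$ of dimension $4$.
\end{lem}

\begin{proof}
For $k=1,2,3$ put $P_k=\Phi_{j+k}(\ell_\iota^+)$ and $Q_k=\Phi_{j+k}(\ell_\iota^-)$. Their evaluations are $\theta(p_1),\theta(p_2),\theta(y)$ and $\theta(q_1),\theta(q_2),0$. So $U=\langle P_1,P_2,Q_1,Q_2\rangle$ has dimension $4$. With $\omega^\pm=\dlog\gamma_\iota^\pm$, the relations \eqref{relation} give
\begin{equation}\label{PQ}
P_k\wedge\omega^-=Q_k\wedge\omega^+\qquad(k=1,2,3).
\end{equation}

We first show that $\omega^+$ and $\omega^-$ are linearly independent. Evaluating \eqref{PQ} for $k=3$ and using \eqref{parallel} gives $\theta(q_1)\wedge\ev\omega^-=0$. Evaluating it for $k=1$ gives $\theta(q_1)\wedge\ev\omega^+=\theta(p_1)\wedge\ev\omega^-$. This is non-zero by (K3), since $\sigma_0D$ is pinned. So $\ev\omega^+$ and $\ev\omega^-$ are linearly independent, and therefore so are $\omega^+$ and $\omega^-$.

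Multiplying \eqref{PQ} by $P_k$ and by $Q_k$ gives $P_k\wedge Q_k\wedge\omega^\pm=0$. Extend $P_1,P_2,Q_1,Q_2$ to a basis of $W$. Then every monomial of $\omega^\pm$ contains one of $P_1,Q_1$ and one of $P_2,Q_2$. Hence $\omega^\pm\in\bigwedge^2U$. Now \eqref{PQ} for $k=3$ gives $P_3\otimes\omega^-=Q_3\otimes\omega^+$ in $(W/U)\otimes\bigwedge^2U$. Since $\omega^+$ and $\omega^-$ are linearly independent, $P_3$ and $Q_3$ lie in $U$.
\end{proof}

Next we separate the three positions.

\begin{lem}\label{diagonal}
There are an invertible $3\times3$ matrix $(c_{jh})$ over $\OO$ and additive maps $\phi_j:M\to W_0$ such that $\ev\circ\,\phi_j=\theta$ and
$$\sum_hc_{jh}\Phi_h(m)=\phi_j(m_j)\qquad(m\in N,\ j=1,2,3).$$
\end{lem}

\begin{proof}
Fix $j$. For $q=(q_1,q_2)\in M^2$, let $\ell_q\in N$ have entries $q_1,q_2,0$ in positions $j+1,j+2,j$.

Suppose that $q_1,q_2$ are independent. Enlarge them to an independent family $q_1,q_2,p_1,p_2,p_1',p_2'$ in $M$, and put
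$$\iota=(j;p_1,p_2,q_1,q_2,q_1),\qquad\iota'=(j;p_1',p_2',q_1,q_2,q_1).$$
By evaluation, $\dim(U_\iota+U_{\iota'})\geq 6$. So Lemma \ref{four} gives $U_\iota\cap U_{\iota'}=\langle\Phi_{j+1}(\ell_q),\Phi_{j+2}(\ell_q)\rangle$. This intersection contains $\Phi_j(\ell_q)$, whose evaluation is zero. Hence
\begin{equation}\label{ab}
\Phi_j(\ell_q)=\alpha(q)\Phi_{j+1}(\ell_q)+\beta(q)\Phi_{j+2}(\ell_q)
\end{equation}
for unique $\alpha(q),\beta(q)\in s\OO$.

Suppose that the four entries of $q$ and $q'$ are independent. Then the four forms $\Phi_{j+1}(\ell_q)$, $\Phi_{j+2}(\ell_q)$, $\Phi_{j+1}(\ell_{q'})$, $\Phi_{j+2}(\ell_{q'})$ are linearly independent. Comparing \eqref{ab} for $q$, $q'$ and $q+q'$ gives $\alpha(q)=\alpha(q+q')=\alpha(q')$, and likewise for $\beta$. Any two independent pairs can be compared in this way with a common third pair. So $\alpha$ and $\beta$ do not depend on $q$.

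Independent pairs generate $M^2$. Therefore the additive map $\Phi_j+\alpha\Phi_{j+1}+\beta\Phi_{j+2}$ vanishes whenever $m_j=0$, and so has the form $m\mapsto\phi_j(m_j)$. The resulting matrix is congruent to the identity modulo $s$, which gives the remaining claims.
\end{proof}

\begin{lem}\label{proportional}
For $u\in\mathcal S$ and all $j$, the forms $\phi_j\{u\}$ and $\phi_j\{1-u\}$ are proportional.
\end{lem}

\begin{proof}
Let $q_1=\{u\}$, and let $y$ be either $\{u\}$ or $\{1-u\}$. Since $n\geq 7$, we can enlarge $q_1$ to an independent family $q_1,q_2,p_1,p_2,q_2',p_1',p_2'$ in $M$. For $\iota=(j;p_1,p_2,q_1,q_2,y)$, Lemmas \ref{four} and \ref{diagonal} give
$$\phi_j(y)\in U_\iota=\langle\phi_{j+1}(p_1),\ \phi_{j+2}(p_2),\ \phi_{j+1}(q_1),\ \phi_{j+2}(q_2)\rangle .$$
The same holds with $p_1',p_2',q_2'$ in place of $p_1,p_2,q_2$. The seven spanning forms that occur are linearly independent, so $\phi_j(y)\in\langle\phi_{j+1}(q_1)\rangle$. This line is the same for both choices of $y$.
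\end{proof}

The elliptic curve now forces the ratios to be independent of $s$.

\begin{lem}\label{ratio}
For $u\in\mathcal U$ and all $j$, we have $\phi_j\{1-u\}=\lambda_u\,\phi_j\{u\}$.
\end{lem}

\begin{proof}
Write $\phi=\phi_j$ and $\phi\{1-u\}=\Lambda(u)\phi\{u\}$. By \eqref{slope}, $\Lambda(u)\in\OO$ has the value $\lambda_u$ at $s=0$. So
$$w(u)=\frac{\Lambda(u)}{1+\Lambda(u)}$$
is a unit of $\OO$ with the value $\bar u$ at $s=0$. We must show that $w(u)\in F$.

Let $(u,v)\in\mathcal P$. Put $X=\phi\{u\}$ and $Y=\phi\{v\}$, which are linearly independent, and put $\lambda=\Lambda(u)$, $\mu=\Lambda(v)$, $\nu=\Lambda(uv)$. From \eqref{tau} and additivity,
$$\phi\{\tau\}=(\lambda+\nu)X+\nu Y,\qquad\phi\{1-\tau\}=(1+\nu)X+(\mu+\nu)Y .$$
These are proportional by Lemma \ref{proportional}. The vanishing of the determinant reads $\lambda\mu=\nu(1+\lambda+\mu)$. Adding $\lambda\mu\nu$ to both sides gives $\lambda\mu(1+\nu)=\nu(1+\lambda)(1+\mu)$. That is,
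\begin{equation}\label{mult}
w(uv)=w(u)w(v)\qquad\text{for }(u,v)\in\mathcal P .
\end{equation}

Now let $(a,b,c)=(a_i,b_i,a_{i+1})$. Since $\Lambda(1-b)=\Lambda(b)^{-1}$, we have $w(1-b)=1+w(b)$. Applying \eqref{mult} to the two factorizations of $ca^3=cb(1-b)$ gives
$$w(c)\,w(a)^3=w(c)\,w(b)\,(1+w(b)).$$
So $(w(a),w(b))$ is an $F(s)$-point of $\bar E$. Every rational map from a line to an elliptic curve is constant, so $w(a),w(b)\in F$. This holds for every $i$, and then \eqref{mult} gives $w(u)\in F$ for all $u\in\mathcal U$.
\end{proof}

\begin{lem}\label{constant}
For all $m\in N$ and all $h$, we have $x_h(m)=\bar m_h$ in $\km_1(F(s))$.
\end{lem}

\begin{proof}
Fix $u\in\mathcal U$ and $j$. Let $m,m'\in N$ have the entries $\{u\}$ and $\{1-u\}$, respectively, in position $j$, and zeros elsewhere. By Lemma \ref{ratio}, the invertible matrix of Lemma \ref{diagonal} annihilates the vector $(\Phi_h(m')+\lambda_u\Phi_h(m))_h$. So this vector is zero. Writing $x_h(m)=\{f\}$ and $x_h(m')=\{g\}$, we get
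$$dg/g=\lambda_u\,df/f .$$

Let $\pi\in F[s]$ be monic and irreducible, with valuation $v_\pi$. Express $d\pi$ in the basis $d\bar a_1,\dots,d\bar a_n,ds$. Its coefficients are polynomials of degree less than $\deg\pi$. They are not all zero, because $\pi$ is not a square in $F(s)$. So $d\pi/\pi$ has a pole at $\pi$, even when $\pi$ is inseparable.

The forms $df/f+v_\pi(f)\,d\pi/\pi$ and $dg/g+v_\pi(g)\,d\pi/\pi$ have no pole at $\pi$. Hence $v_\pi(g)=\lambda_uv_\pi(f)$ in $F$. Since $\lambda_u\notin\FF_2$, both valuations are even. This holds for all $\pi$, so $\{f\},\{g\}\in\km_1(F)$.

The vectors $m,m'$ of this kind span $N$. Thus $x_h$ takes values in $\km_1(F)$, and so $x_h=\sigma_0x_h$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rigid}]
By Lemma \ref{constant}, $\sigma_\infty D$ satisfies the first condition for being pinned. For the second, it is enough to show that $\bar p_1\bar p_2\gamma_\iota^-$ lies in $\km_4(F)$, since then $\sigma_0$ and $\sigma_\infty$ agree on it. By (K2) we must show that its residues vanish.

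Fix $\pi$, let $\kappa=F[s]/\pi$, and put $R^\pm=\dlog\partial_\pi\gamma_\iota^\pm\in\Omega_\kappa$. Let $P_k,Q_k\in\Omega_\kappa$ be the images of $\theta(p_k),\theta(q_k)$, for $k=1,2$. These need not be linearly independent, since $\kappa/F$ may be inseparable. Taking residues in \eqref{relation}, and using Lemma \ref{constant} and \eqref{parallel}, we get
$$P_1\wedge R^-=Q_1\wedge R^+,\qquad P_2\wedge R^-=Q_2\wedge R^+,\qquad Q_1\wedge R^-=0 .$$

Suppose that $P_1\wedge P_2\wedge R^-\neq 0$. Multiplying the first two equations by $R^+$ shows that
$$R^+\in\langle P_1,R^-\rangle\cap\langle P_2,R^-\rangle=\langle R^-\rangle .$$
Then the third equation gives $Q_1\wedge R^+=0$, and the first gives $P_1\wedge R^-=0$. This is a contradiction. So $P_1\wedge P_2\wedge R^-=0$, and (K3) gives $\partial_\pi(\bar p_1\bar p_2\gamma_\iota^-)=0$.
\end{proof}

\begin{cor}\label{path}
Let $\varphi$ be a rational map from $\mathbb{P}^1_K$ to $\XC{r}(G)^{good}_K$ which is defined at $0$ and $\infty$. If $\red D(\varphi(0))$ is pinned, then so is $\red D(\varphi(\infty))$.
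\end{cor}

\begin{proof}
Apply Lemma \ref{chain} to $D(\varphi)$, and Theorem \ref{rigid} to each member of the chain in turn. Lemma \ref{ends} identifies the two ends.
\end{proof}

\subsection{Proof of Theorem \ref{theorem1}}
Take $G=G_7$. Suppose that $U\subset\XC{r}(G)$ and $V\subset\A^d$ are dense open subsets, and that $e:U\to V$ and $f:V\to U$ satisfy $f\circ e=\mathrm{id}$. Shrinking $U$, and replacing $V$ by its preimage under $f$, we may assume that $U\subset\XC{r}(G)^{good}$.

By Proposition \ref{point} there is $\xi\in U(K)$ with $D(\xi)=D_0$. Choose $v_0\in V(\C)$, and put
$$\varphi(t)=f\left(\frac{e(\xi)+tv_0}{1+t}\right).$$
Then $\varphi(0)=\xi$ and $\varphi(\infty)=f(v_0)$. By Corollary \ref{path}, the system $\red D(f(v_0))$ is pinned. But $f(v_0)$ is a complex point, so this system is zero. This contradiction proves the theorem. \qed

\subsection{Remarks about Other Groups}\label{remarks}
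The non-cyclic center of $\Spin$ is used in an essential way. For a simple factor with center $\mu_2$, the Rost invariant gives at most the relation $x\gamma=0$. This also constrains the classes $x$ as long as $\gamma\neq 0$. However, $\gamma$ can then be deformed to zero while they stay fixed. For example, in characteristic $2$ the class $\{u+s^2\}\{v\}$ is annihilated by every $x\in\km_1(F)$ which annihilates $\{u\}\{v\}$, and its two specializations are $\{u\}\{v\}$ and $0$. The last step in the proof of Theorem \ref{rigid} shows that the relation $x^+\gamma^-=x^-\gamma^+$ rules out such deformations.

The third generator of the free group is needed as well, since it carries the class $y$. So our method leaves the following open.

\begin{ques}
Is $\XC{r}(G)$ retract rational when $G$ is simple? Is $\XC{2}(G)$ retract rational for every connected reductive $G$?
\end{ques}

\section{Stable Birational Types}\label{types}

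A pinned system involves $n$ independent classes, so it cannot be defined over a field of smaller transcendence degree. This observation turns the proof of Theorem \ref{theorem1} into a bound on dimension.

Say that $Y$ is a \emph{rational retract} of $Y'$ if the identity map of a dense open subset of $Y$ factors through an open subset of $Y'$. If $Y$ is stably birational to $B$, then $Y$ is a rational retract of $B\times\A^d$ for some $d$. To see this, restrict a birational map $Y\times\A^{d'}\dashrightarrow B\times\A^d$ to a general slice $Y\times\{c\}$.

\begin{thm}\label{dimension}
Let $n\geq 7$ and $r\geq 3$. Let $Y\subset\XC{r}(G_n)^{good}$ be a smooth irreducible complex subvariety which has a $K$-point $\xi_0$ with $D(\xi_0)=D_0$. If $Y$ is a rational retract of $B\times\A^d$, then $\dim B\geq n$.
\end{thm}

\begin{proof}
We first show that the points $\xi\in Y(K)$ with $D(\xi)=D_0$ are Zariski dense in $Y_K$. Subtract from the classes $x_h$ and $\gamma$ on $Y_K$ their values at $\xi_0$. The differences vanish on the henselization at $\xi_0$. So they vanish on a connected \'etale neighborhood $Y'\to Y_K$ with a $K$-point above $\xi_0$. Since $K$ is complete and $Y'$ is smooth, $Y'(K)$ is Zariski dense in $Y'$ by the implicit function theorem. Its image is the required dense set.

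Let $U\subset Y$ and $V\subset B\times\A^d$ be open, with $U$ non-empty, and let $e:U\to V$ and $f:V\to U$ satisfy $f\circ e=\mathrm{id}$. Choose $\xi\in U(K)$ with $D(\xi)=D_0$, and write $e(\xi)=(b,v)$. The fiber of $V$ over $b$ is a non-empty open subset of $\A^d_K$, so it contains a point $v_0\in\C^d$. Apply Corollary \ref{path} to
$$\varphi(t)=f\left(b,\frac{v+tv_0}{1+t}\right).$$
We find that $\red D(\xi')$ is pinned, where $\xi'=f(b,v_0)$.

The point $\xi'$ is defined over the subfield $K_0=\C(b)$ of $K$, which has transcendence degree at most $\dim B$. Its residue field $F_0\subset F$ is finitely generated over $\overline{\FF}_2$, also of transcendence degree at most $\dim B$. Since $\overline{\FF}_2$ is perfect, $\dim_{F_0}\Omega_{F_0}\leq\dim B$. The system $\red D(\xi')$ comes from $F_0$, and its classes of degree one include $\{\bar a_1\},\dots,\{\bar a_n\}$. So the image of $\Omega_{F_0}$ spans $\Omega_F$, and $\dim B\geq n$.
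\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem2}]
We may assume that $n\geq 7$, and we take $G=G_n$. For free groups, apply Theorem \ref{dimension} to $Y=\XC{r}(G)^{good}$, using Proposition \ref{point}.

For surfaces, write $\pi_1(\Sigma_g)=\langle\alpha_1,\dots,\alpha_g,\beta_1,\dots,\beta_g\ |\ \prod_i[\alpha_i,\beta_i]\rangle$, where the $\beta_i$ bound disks in the handlebody. These generators embed the character variety of $\Sigma_g$ in $\XC{2g}(G)$. Its intersection with $\XC{2g}(G)^{good}$ is smooth, because $\hm(\pi_1(\Sigma_g),G)$ is smooth at every representation with finite stabilizer \cite{Go}.

Sending all $\beta_i$ to $1$ maps the irreducible variety $\XC{g}(G)^{good}$ into a single connected component $Y$ of this intersection. The closure of $Y$ is $\XC{\Sigma_g}^0(G)$. The map preserves the principal $\p G$-bundle and the images of the first three generators, so it preserves the systems $D(\xi)$. By Proposition \ref{point}, $Y$ has a $K$-point with system $D_0$. So Theorem \ref{dimension} applies to $Y$.
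\end{proof}

\begin{thebibliography}{MPT02}

\bibitem[Bel26]{Be}
P.~Belmans, \emph{The generic division algebra of degree 5 has rational center}, arXiv:2612.01836 (2026).

\bibitem[BL91]{BL}
C.~Bessenrodt and L.~Le~Bruyn, \emph{Stable rationality of certain $\mathrm{PGL}_n$-quotients}, Invent. Math. \textbf{104} (1991), 179--199.

\bibitem[BE96]{BE}
S.~Bloch and H.~Esnault, \emph{The coniveau filtration and non-divisibility for algebraic cycles}, Math. Ann. \textbf{304} (1996), 303--314.

\bibitem[BT09]{BT}
F.~Bogomolov and Yu.~Tschinkel, \emph{Milnor $K_2$ and field homomorphisms}, Surveys in Differential Geometry, vol.~13, International Press, 2009, pp.~223--244.

\bibitem[Bor91]{Bo}
A.~Borel, \emph{Linear algebraic groups}, second ed., Graduate Texts in Mathematics, vol.~126, Springer, 1991.

\bibitem[EV26]{EV}
B.~Erol and D.~Valloni, \emph{Unramified differential forms and the Noether problem in positive characteristic}, arXiv:2612.37591 (2026).

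\bibitem[FiL26]{FiL}
E.~Fiammengo and M.~L\"uders, \emph{Stably $\mathbb{A}^1$-connected varieties that are not $\mathbb{A}^1$-connected}, arXiv:2612.25123 (2026).

\bibitem[FL12]{FL}
C.~Florentino and S.~Lawton, \emph{Singularities of free group character varieties}, Pacific J. Math. \textbf{260} (2012), 149--179; arXiv:0907.4720.

\bibitem[FLR17]{FLR}
C.~Florentino, S.~Lawton, and D.~Ramras, \emph{Homotopy groups of free group character varieties}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (5) \textbf{17} (2017), 143--185.

\bibitem[For79]{Fo3}
E.~Formanek, \emph{The center of the ring of $3\times3$ generic matrices}, Linear and Multilinear Algebra \textbf{7} (1979), 203--212.

\bibitem[For80]{Fo4}
E.~Formanek, \emph{The center of the ring of $4\times4$ generic matrices}, J. Algebra \textbf{62} (1980), 304--319.

\bibitem[GM17]{GM}
S.~Garibaldi and A.~Merkurjev, \emph{Rost invariant on the center, revisited}, Pacific J. Math. \textbf{291} (2017), 369--397; arXiv:1609.03624.

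\bibitem[Gol84]{Go}
W.~Goldman, \emph{The symplectic nature of fundamental groups of surfaces}, Adv. Math. \textbf{54} (1984), 200--225.

\bibitem[GLR22]{GLR}
C.~Gu\'erin, S.~Lawton, and D.~Ramras, \emph{Bad representations and homotopy of character varieties}, Ann. H. Lebesgue \textbf{5} (2022), 93--140.

\bibitem[Kat82]{Ka}
K.~Kato, \emph{Symmetric bilinear forms, quadratic forms and Milnor $K$-theory in characteristic two}, Invent. Math. \textbf{66} (1982), 493--510.

\bibitem[Kol95]{Ko1}
J.~Koll\'ar, \emph{Nonrational hypersurfaces}, J. Amer. Math. Soc. \textbf{8} (1995), 241--249.

\bibitem[Kol04]{Ko2}
J.~Koll\'ar, \emph{Specialization of zero cycles}, Publ. Res. Inst. Math. Sci. \textbf{40} (2004), 689--708.

\bibitem[Lun73]{Lu}
D.~Luna, \emph{Slices \'etales}, M\'em. Soc. Math. France \textbf{33} (1973), 81--105.

\bibitem[Mer96]{Me}
A.~Merkurjev, \emph{$R$-equivalence and rationality problem for semisimple adjoint classical algebraic groups}, Publ. Math. IH\'ES \textbf{84} (1996), 189--213.

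\bibitem[MPT02]{MPT}
A.~Merkurjev, R.~Parimala, and J.-P.~Tignol, \emph{Invariants of quasi-trivial tori and the Rost invariant}, Algebra i Analiz \textbf{14} (2002), no.~5, 110--151.

\bibitem[MT95]{MT}
A.~Merkurjev and J.-P.~Tignol, \emph{The multipliers of similitudes and the Brauer group of homogeneous varieties}, J. Reine Angew. Math. \textbf{461} (1995), 13--47.

\bibitem[Mil70]{Mi}
J.~Milnor, \emph{Algebraic $K$-theory and quadratic forms}, Invent. Math. \textbf{9} (1970), 318--344.

\bibitem[Ope26]{OA}
OpenAI, \emph{Reconstruction from Milnor $K$-theory modulo the characteristic}, preprint (2026), \texttt{github.com/openai/math}.

\bibitem[Pop22]{Po}
V.~L. Popov, \emph{Faithful actions of automorphism groups of free groups on algebraic varieties}, arXiv:2207.08912 (2022).

\bibitem[Pro67]{Pr}
C.~Procesi, \emph{Non-commutative affine rings}, Atti Accad. Naz. Lincei Mem. (8) \textbf{8} (1967), 237--255.

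\bibitem[Ric88]{Ri}
R.~W. Richardson, \emph{Conjugacy classes of $n$-tuples in Lie algebras and algebraic groups}, Duke Math. J. \textbf{57} (1988), 1--35.

\bibitem[Sal84a]{Sa1}
D.~Saltman, \emph{Retract rational fields and cyclic Galois extensions}, Israel J. Math. \textbf{47} (1984), 165--215.

\bibitem[Sal84b]{Sa2}
D.~Saltman, \emph{Noether's problem over an algebraically closed field}, Invent. Math. \textbf{77} (1984), 71--84.

\bibitem[Sik12]{Si}
A.~Sikora, \emph{Character varieties}, Trans. Amer. Math. Soc. \textbf{364} (2012), 5173--5208.

\bibitem[Tot16]{To}
B.~Totaro, \emph{Hypersurfaces that are not stably rational}, J. Amer. Math. Soc. \textbf{29} (2016), 883--891.

\bibitem[Voe03]{Vo}
V.~Voevodsky, \emph{Motivic cohomology with $\mathbb{Z}/2$-coefficients}, Publ. Math. IH\'ES \textbf{98} (2003), 59--104.

\end{thebibliography}

\end{document}
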